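\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{times,a4wide,amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\PPP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GDCH}{GDCH}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ima}{im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
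\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\newtheorem{propintro}{Proposition}
\newtheorem{conjintro}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conventions}{Conventions}

\begin{document}

\title[Divisors and generically defined cycles on LLSS eightfolds]{Divisors and generically defined cycles\\ on LLSS eightfolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laterveer and Vial proved the Beauville--Voisin--Franchetta conjecture for cycles of codimension 2 and 8 on Lehn--Lehn--Sorger--van Straten eightfolds. We give a simpler proof of their theorem. An equality between four families of curves replaces the study of the resolution of Voisin's rational map, and the vanishing of three Chern classes replaces the known relations on the square of the Fano variety of lines.
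\end{abstract}

\maketitle

\section*{Introduction}

On a K3 surface, products of divisors and the second Chern class are all multiples of the class of a single point \cite{BV}. This note is about an analogue of that fact for the hyper-K\"ahler eightfolds that Lehn, Lehn, Sorger and van Straten \cite{LLSS} attach to cubic fourfolds, which we call LLSS eightfolds.

\subsection{The Beauville--Voisin--Franchetta conjecture}
Two subrings of the Chow ring of a hyper-K\"ahler variety are expected to inject into cohomology. The first is generated by divisors and Chern classes \cite{Bea,V08}. The second consists of the generically defined cycles, that is, the restrictions of cycles on the universal family \cite{OG,FLV}. Laterveer and Vial merged the two expectations. For the variety itself, as opposed to its powers, their conjecture reads as follows.

\begin{conjintro}[{\cite[Conjecture~2]{LV}}]\label{conj}
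On every member of a locally complete family of polarized hyper-K\"ahler varieties, the cycle class map is injective on the $\QQ$-algebra generated by divisors and generically defined cycles.
\end{conjintro}

Let $V=\C^6$, and let $B\subset\Sym^3V^\vee$ be the open set of forms that define a smooth cubic fourfold containing no plane. If $\XX\to B$ is a smooth projective family and $X$ is a closed fiber, we put
\[
\GDCH^*(X)\coloneqq\ima\big(\CH^*(\XX)\to\CH^*(X)\big),\qquad
R^*(X)\coloneqq\big\langle\CH^1(X),\ \GDCH^*(X)\big\rangle .
\]
We reprove the main result of \cite{LV}.

\begin{thmintro}[Laterveer--Vial {\cite[Theorems~2 and~5.1]{LV}}]\label{main}
Let $Y$ be any smooth cubic fourfold containing no plane, and let $Z$ be its LLSS eightfold. Then $R^i(Z)\to H^{2i}(Z,\QQ)$ is injective for $i=2$ and $i=8$. Moreover, $R^8(Z)=\QQ[o_Z]$ for a closed point $o_Z\in Z$.
\end{thmintro}

In \cite{LV} the base is the moduli stack or the projectivization of $B$. Since $B$ maps to both, the rings considered there are contained in $R^*(Z)$. So is the ring generated by divisors and Chern classes.

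\subsection{Strategy of the proof}
Let $F$ be the Fano variety of lines on $Y$. As in \cite{FLV,LV}, we pass to $F\times F$ by means of Voisin's rational map $\psi\colon F\times F\dashrightarrow Z$. The difficulty is that extra divisors exist only for special cubics, where a resolution of $\psi$ over $B$ may degenerate.

Laterveer and Vial deal with this by controlling the resolution for every cubic. They use the theorem of Chen \cite{Chen}, obtained from moduli of stable objects in the Kuznetsov component, that one explicit blow-up resolves $\psi$. They show that this possibly singular blow-up is normal and compute its Picard group. They then move cycles across it using operational Chow cohomology, a birational invariance theorem of Kimura, and a notion of Abel--Jacobi equivalence on singular varieties. The following statement makes all of this unnecessary.

\begin{propintro}\label{prop:Gamma}
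There is a generically defined correspondence $\Gamma\in\CH^8((F\times F)\times Z)$ with the following properties.
\begin{enumerate}[(i)]
\item For each primitive divisor class $D$ on $Z$, there is a divisor class $D'$ on $F\times F$ such that $\Gamma^*(D\cdot z)=D'\cdot\Gamma^*z$ for all $z\in\CH^*(Z)$.
\item $\Gamma_*\Gamma^*$ is multiplication by $6$ on $\CH^8(Z)$ and on $\CH^2_{\hom}(Z)$.
\end{enumerate}
\end{propintro}

The reason for (i) is that $\psi(l_1,l_2)$ is represented by a cubic curve $C$ satisfying $C+l_2=l_1+(\text{plane section})$ as cycles. An equality between flat families of curves survives any degeneration, so the special fibers of the resolution never have to be examined. It remains to prove:

\begin{propintro}\label{prop:FF}
The map $R^i(F\times F)\to H^{2i}(F\times F,\QQ)$ is injective for $i=2$ and $i=8$.
\end{propintro}

In \cite{LV} this is deduced from the description of $\GDCH^*(F\times F)$ in \cite[Propositions~6.3 and~6.4, Theorem~A.1]{FLV} and from the relations in \cite[17.4--17.6]{SV}. We use none of these results. All we need about intersecting lines comes from three vector bundles of rank~3 (Lemma~\ref{lem:J}).

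\subsection{Relation to earlier work}
Besides textbook intersection theory and Hodge theory, we rely on the basic geometry of $F$ and $Z$ \cite{BD,LLSS,AL}, on the construction of $\psi$ \cite{V16}, and on Voisin's theorem on the Chow ring of the fourfold $F$ \cite{V08}. Each of these is also used in \cite{LV}. The Franchetta property for $Z$, proved in \cite{FLV} in codimension 2 and 8 and in \cite{FLV2} in general, is not used.

Several ideas are borrowed. Proposition~\ref{prop:Gamma}(i) is the counterpart for divisors of Voisin's formula for the pullback of the symplectic form \cite[Proposition~4.8]{V16}. Formulas of this kind are applied to products of primitive divisors in \cite{Vtri} and \cite[Proposition~4.1]{LV}; our point is to obtain one for a generically defined correspondence, on every fiber. The proof of Proposition~\ref{prop:Gamma}(ii) follows the method of Bloch--Srinivas \cite{BS}. The stratification in Section~\ref{S:FF} is that of \cite{FLV}. Producing relations from nowhere vanishing sections is a classical device, recently applied to Debarre--Voisin fourfolds in \cite{Aka}.

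Section~\ref{S:LLSS} recalls the geometry. Propositions~\ref{prop:Gamma} and~\ref{prop:FF} are proved in Sections~\ref{S:Gamma} and~\ref{S:FF}, and Theorem~\ref{main} in Section~\ref{S:main}.

\begin{conventions}
We work over $\C$. Chow groups and cohomology have rational coefficients. We fix an arbitrary closed point $b\in B$. Calligraphic letters denote families over $B$, and the corresponding roman letters their fibers over $b$. For smooth projective families, restriction to the fiber commutes with products, pullbacks and pushforwards \cite[Chapters~6 and~10]{Ful}, so these operations preserve generically defined cycles. For a correspondence $\Gamma$, the map $\Gamma_*$ goes from the first factor to the second, and $\Gamma^*$ in the opposite direction. The hyperplane class of $\PP^5$ and its pullbacks are denoted by $H$.
\end{conventions}

\section{Lines, twisted cubics and Voisin's rational map}\label{S:LLSS}

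\subsection{The varieties $F$ and $Z$}
Let $P\subset F\times Y$ be the universal line, with projections $p\colon P\to F$ and $q\colon P\to Y$. By Beauville--Donagi \cite{BD}, $F$ is a hyper-K\"ahler fourfold and the mutually transpose maps
\begin{equation}\label{eq:BD}
p_*q^*\colon H^4(Y)\to H^2(F),\qquad q_*p^*\colon H^6(F)\to H^4(Y)
\end{equation}
are isomorphisms. We write $g=c_1(S^\vee)$ and $c=c_2(S^\vee)$, where $S\subset V\otimes\OO_F$ is the tautological bundle of rank 2. We set $X\coloneqq F\times F$. A subscript $1$ or $2$ indicates pullback from the corresponding factor.

Let $M$ be the Hilbert scheme of generalized twisted cubics on $Y$, and let $C\subset M\times Y$ be the universal curve. By \cite[Theorems~A and~B]{LLSS}, there are an embedding $j\colon Y\hookrightarrow Z$ and a morphism $u\colon M\to Z$ that makes $M$ a $\PP^2$-bundle over the blow-up of $Z$ along $j(Y)$. The pullback by $u$ of the symplectic form spans $C^*H^{3,1}(Y)$. These constructions work in families, and give morphisms $\MM\to\ZZ\leftarrow\YY$ of smooth projective $B$-schemes. By \cite{AL}, $Z$ is of $K3^{[4]}$-type. In particular, $b_2(Z)=23$ and $H^1(Z)=H^3(Z)=0$.

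Let $h\in\GDCH^1(Z)$ be the polarization. A class of degree 2 on $Z$ is \emph{primitive} if its product with $h^7$ has degree zero. The next lemma is a weak form of a theorem of Addington--Giovenzana \cite[Theorem~1]{AG}. In this form it has a quick proof.

\begin{lemma}\label{lem:div}
For every primitive $D\in\CH^1(Z)$, there is a class $\alpha\in\CH^2(Y)$ such that $\deg(\alpha\cdot H^2)=0$ and $u^*D=C^*\alpha$ in $\CH^1(M)$.
\end{lemma}

\begin{proof}
The map $C^*\colon H^4(Y)_\prim\to H^2(M)$ is nonzero and $\pi_1(B,b)$-equivariant. Its source is an irreducible representation \cite[Theorem~3.27]{Vbook} of dimension 22. Since $b_2(M)=25$, the subrepresentation $u^*H^2(Z)_\prim$ has dimension 22 and codimension 3. Hence $C^*$ maps $H^4(Y)_\prim$ isomorphically onto it, and $u^*[D]$ is the image of a primitive Hodge class.

This Hodge class is algebraic. Indeed, by \eqref{eq:BD}, hard Lefschetz and the Lefschetz $(1,1)$-theorem, it is the class of a cycle $\alpha\in q_*p^*(g^2\cdot\CH^1(F))$. Finally, $H^1(M)=0$, so the cohomologous divisor classes $u^*D$ and $C^*\alpha$ are equal.
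\end{proof}

\subsection{Voisin's map}\label{ss:psi}
Fix a hyperplane in $\PP^5$. Let $(Y,l_1,l_2)$ be a general point of the irreducible variety $\XX=\FF\times_B\FF$. Let $x$ be the point where $l_1$ meets the fixed hyperplane, and let $\Pi$ be the plane $\langle x,l_2\rangle$. On the smooth cubic surface $\langle l_1,l_2\rangle\cap Y$, we can write $\Pi\cap Y=l_2+Q$ with $Q$ a conic. The divisor $\gamma\coloneqq l_1+Q$ is a generalized twisted cubic, and by construction
\begin{equation}\label{eq:curves}
\gamma+l_2=l_1+(\Pi\cap Y)\qquad\text{as 1-cycles on }Y.
\end{equation}
Voisin's map $\psi\colon\XX\dashrightarrow\ZZ$ sends $(Y,l_1,l_2)$ to $u(\gamma)$. It is dominant of degree 6 \cite[Proposition~4.8]{V16}.

\section{A correspondence compatible with divisors}\label{S:Gamma}

Let $G$ be the Grassmannian of planes in $\PP^5$, and consider the smooth projective family
\[
\NN\coloneqq(\XX\times_B\MM)\times G\ \longrightarrow\ B .
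\]
The assignment $(l_1,l_2)\mapsto(l_1,l_2,\gamma,\Pi)$ of \S\ref{ss:psi} is a rational section of $\NN\to\XX$. Let $s\colon\WW\to\NN$ be any projective resolution of singularities of the closure of its image. We obtain a birational morphism $\tau\colon\WW\to\XX$ and a morphism $\phi=\psi\circ\tau\colon\WW\to\ZZ$ of degree 6. The fiber of $\WW$ over $b$ may be singular, reducible or of excessive dimension.

\begin{definition}
Let $\pi_X\colon N\to X$ and $\pi_Z\colon N\to M\to Z$ be the natural maps. We set
\[
w\coloneqq(s_*[\WW])|_N\in\CH_8(N),\qquad
\Gamma\coloneqq(\pi_X,\pi_Z)_*w\in\CH^8(X\times Z).
\]
\end{definition}

Thus $\Gamma$ is the restriction of $(\tau,\phi)_*[\WW]$, so it is generically defined, and
\begin{equation}\label{eq:Gamma}
\Gamma^*z=\pi_{X*}(w\cdot\pi_Z^*z)\qquad\text{for all }z\in\CH^*(Z).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:Gamma}(i)]
Let $\LL_1,\LL_2,\CC,\EE\subset\NN\times_B\YY$ be the families of curves whose fibers over $(Y,l_1,l_2,\gamma,\Pi)\in\NN$ are $l_1$, $l_2$, $\gamma$ and $\Pi\cap Y$. All four are flat over $\NN$; for $\EE$, this is because our cubics contain no plane. Put
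\[
\rho\coloneqq[\CC]+[\LL_2]-[\LL_1]-[\EE]\ \in\ \CH^3(\NN\times_B\YY).
\]
By flatness, the pullback of $\rho$ to $\WW\times_B\YY$ is represented by the same combination of the four base-changed families \cite[Theorem~6.2(b) and Proposition~6.6]{Ful}. Again by flatness, every component of these families dominates $\WW$. Over the generic point of $\WW$ the combination is the zero cycle, by \eqref{eq:curves}. Hence $(s\times\id)^*\rho=0$.

Pushing forward by $s\times\id$ and restricting to the fiber over $b$, we get $(w\times[Y])\cdot\rho_b=0$ in $\CH^*(N\times Y)$. Therefore
\[
w\cdot\rho_b^*\alpha=0\qquad\text{for all }\alpha\in\CH^2(Y).
\]
Take for $\alpha$ the class attached to $D$ by Lemma~\ref{lem:div}, and set $d\coloneqq p_*q^*\alpha\in\CH^1(F)$. The contributions of $\CC$, $\LL_1$ and $\LL_2$ to $\rho_b^*\alpha$ add up to $\pi_Z^*D-\pi_X^*(d_1-d_2)$. The class of $E$ is the restriction to $N\times Y$ of the universal plane in $N\times\PP^5$. So $E^*\alpha$ depends only on the pushforward of $\alpha$ to $\CH_2(\PP^5)=\QQ$, which is zero. With $D'\coloneqq d_1-d_2$, we have shown that
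\begin{equation}\label{eq:key}
w\cdot\pi_Z^*D=w\cdot\pi_X^*D'\qquad\text{in }\CH_7(N).
\end{equation}
The assertion follows from \eqref{eq:Gamma}, \eqref{eq:key} and the projection formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Gamma}(ii)]
\emph{First step: there is a divisor $\Sigma\subset Z$ such that}
\begin{equation}\label{eq:Xi}
\Xi\coloneqq\Gamma\circ{}^t\Gamma-6\Delta_Z\quad\text{is supported on }\Sigma\times\Sigma .
\end{equation}
Let $T$ be the intersection of $B$ with the line joining $b$ to a general point, and let $\eta$ be the generic point of $T$. Then $\WW_\eta$ is a smooth eightfold, $\tau_\eta$ is birational and $\phi_\eta$ has degree 6. Choose a dense open subset of $\XX_\eta$ over which $\tau_\eta$ is an isomorphism, and let $K\subsetneq\WW_\eta$ be the complement of its preimage. Away from $K\times K$, the scheme-theoretic preimage of the diagonal under $\tau_\eta\times\tau_\eta$ is the diagonal. By localization, the class
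\[
(\tau_\eta\times\tau_\eta)^*\Delta_{\XX_\eta}-\Delta_{\WW_\eta}
\]
is supported on $K\times K$. Its pushforward by $\phi_\eta\times\phi_\eta$ is $\Gamma_\eta\circ{}^t\Gamma_\eta-6\Delta_{\ZZ_\eta}$, where $\Gamma_\eta=(\tau_\eta,\phi_\eta)_*[\WW_\eta]$; see \cite[Proposition~16.1.1]{Ful}.

Now specialize from $\eta$ to $b$ \cite[\S20.3]{Ful}. We find that $\Xi$ is supported on $\Sigma_0\times\Sigma_0$, where $\Sigma_0$ is the fiber over $b$ of the closure of $\phi_\eta(K)$ in $\ZZ\times_BT$. This closure is flat over the curve $T$, so $\dim\Sigma_0\le7$. Any divisor $\Sigma$ containing $\Sigma_0$ satisfies \eqref{eq:Xi}.

\smallskip
\emph{Second step: $\Xi$ acts as zero on $\CH^8(Z)$ and on $\CH^2_{\hom}(Z)$.}
For zero-cycles this is clear, since they can be moved off $\Sigma$. Let $z\in\CH^2_{\hom}(Z)$. As $H^3(Z)=0$, the Abel--Jacobi invariant of $z$ vanishes. Let $k\colon\wt\Sigma\to Z$ be a desingularization of $\Sigma$, and write $\Xi=(\id\times k)_*\wt\Xi$ with $\wt\Xi\in\CH_8(Z\times\wt\Sigma)$. Correspondences between smooth projective varieties are compatible with Abel--Jacobi maps, so $\wt\Xi_*z\in\CH^1(\wt\Sigma)$ is homologically and Abel--Jacobi trivial. Such a divisor class is zero. Hence $\Xi_*z=k_*\wt\Xi_*z=0$.
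\end{proof}

\section{The square of the Fano variety of lines}\label{S:FF}

Let $A^*\subset\CH^*(F)$ be the subalgebra generated by $\CH^1(F)$ and $c$. Since the Chern classes of $F$ are polynomials in $g$ and $c$, with $c_2(T_F)=5g^2-8c$, this is also the subalgebra generated by divisors and Chern classes.

\begin{theorem}[Voisin {\cite[Theorem~1.4(2) and Section~3]{V08}}]\label{thm:Voisin}
The ring $A^*$ injects into $H^*(F)$, and $A^4=\QQ[o_F]$ for a closed point $o_F\in F$.
\end{theorem}

By hard Lefschetz and the Lefschetz $(1,1)$-theorem, it follows that
\begin{equation}\label{eq:A}
A^3=g^2\cdot A^1,\qquad A^4=\QQ\, g^4 .
\end{equation}
Let $\Dec^*\subset\CH^*(X)$ be the ring spanned by the products $a\times a'$ with $a,a'\in A^*$. It injects into cohomology by the K\"unneth formula, and it contains $\CH^1(X)$ because $H^1(F)=0$. With $\Delta\colon F\to X$ the diagonal embedding, we also consider the $\Dec^*$-module
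\[
\Dec_\Delta^*\coloneqq\Dec^*+\,\Delta_*A^*\ \subset\ \CH^*(X).
\]
Its part of codimension 8 is $\QQ[o_F\times o_F]$.

\subsection{Pairs of intersecting lines}
The variety $\XX$ has three strata: the open set of pairs of skew lines, the locus $\JJ$ of pairs of distinct intersecting lines, and the diagonal $\Delta(\FF)$. These configurations impose respectively 8, 7 and 4 linear conditions on cubic forms. So each stratum is open in a vector bundle over the corresponding variety of configurations in $\PP^5$, and its Chow ring is a quotient of the Chow ring of that variety. In particular, the Chow ring of the open stratum is generated by $g_1,c_1,g_2,c_2$, and that of $\FF$ by $g,c$.

On $\JJ$, the intersection point of the two lines defines a map to $\PP^5$, and hence a class~$H$.

\begin{lemma}\label{lem:J}
The ring $\CH^*(\JJ)$ is generated by $H,g_1,g_2$. Every class of codimension at least $4$ is divisible by $H$.
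\end{lemma}

\begin{proof}
The variety of pairs of distinct intersecting lines in $\PP^5$ is open in $\PP(T_{\PP^5})\times_{\PP^5}\PP(T_{\PP^5})$, so the first claim follows from the projective bundle formula.

For the second claim, we compute in $\CH^*(\JJ)/(H)$. Let $U\coloneqq S_1+S_2\subset V\otimes\OO_\JJ$ be the bundle of rank 3 corresponding to the plane spanned by the two lines. We have $S_1\cap S_2=\OO(-H)$, so $U^\vee$ has Chern roots $H$, $g_1-H$, $g_2-H$. Modulo $H$ they are $0,g_1,g_2$, and the total Chern class of $V/U$ is $(1-g_1)^{-1}(1-g_2)^{-1}$.

Since $V/U$ has rank 3, its fourth Chern class vanishes:
\begin{equation}\label{eq:r1}
g_1^4+g_1^3g_2+g_1^2g_2^2+g_1g_2^3+g_2^4=0 .
\end{equation}

Let $f$ be the universal cubic form. Its differential at the intersection point vanishes on $S_1$ and on $S_2$, and so gives a section of $(V/U)^\vee\otimes\OO(2H)$. This section vanishes nowhere, because \emph{the cubics are smooth}. The top Chern class of the bundle is therefore zero:
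\begin{equation}\label{eq:r2}
(g_1+g_2)(g_1^2+g_2^2)=0 .
\end{equation}

The restriction of $f$ to $U$ is divisible by the equations of both lines, and so is a section of the subbundle $(U/S_1)^\vee\otimes(U/S_2)^\vee\otimes U^\vee$ of $\Sym^3U^\vee$. This section vanishes nowhere, because \emph{the cubics contain no plane}. Modulo $H$, the first two factors have first Chern classes $g_2$ and $g_1$. The vanishing of the top Chern class now reads
\begin{equation}\label{eq:r3}
(g_1+g_2)(2g_1+g_2)(g_1+2g_2)=0 .
\end{equation}

Subtracting $g_2$ times \eqref{eq:r2} from \eqref{eq:r1} gives $g_1^4=0$. Subtracting twice \eqref{eq:r2} from \eqref{eq:r3} gives $g_1^2g_2=-g_1g_2^2$, and then \eqref{eq:r2} becomes $g_2^3=-g_1^3$. Hence $g_1^2g_2^2=-g_1g_2^3=g_1^4=0$. By symmetry, all monomials of degree 4 in $g_1,g_2$ vanish modulo $H$.
\end{proof}

\subsection{Generically defined cycles}
Let $\delta\colon\YY\to\YY\times_B\YY$ be the diagonal. For $k\ge0$, set
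\[
\II_k\coloneqq(p\times p)_*(q\times q)^*\delta_*(H^k)\ \in\ \CH^{k+2}(\XX),
\]
and let $I_k$ be its restriction to $X$. Thus $I\coloneqq I_0$ is the incidence correspondence. Restricting the diagonal of $\PP^5$ to $Y\times Y$, the excess intersection formula \cite[Theorem~6.3]{Ful} gives the familiar identity $3\,\delta_*H=\sum_{m=0}^5H^m\times H^{5-m}$. Moreover, the classes $p_*q^*H^m$ are Segre classes of $S$, hence polynomials in $g$ and $c$. Consequently
\begin{equation}\label{eq:Ik}
I_k\in\Dec^*\qquad\text{for all }k\ge1 .
\end{equation}

\begin{lemma}\label{lem:GD}
We have $\GDCH^*(X)\subset\Dec_\Delta^*+\,I\cdot\QQ[g_1,g_2]$. For $i\ge6$, we have $\GDCH^i(X)\subset\Dec_\Delta^i$.
\end{lemma}

\begin{proof}
Over $\XX\setminus\Delta(\FF)$, the scheme $(q\times q)^{-1}(\delta(\YY))$ is the smooth variety $\JJ$, of the expected codimension 4 in $\PPP\times_B\PPP$. So the restriction of $\II_k$ to $\XX\setminus\Delta(\FF)$ is the pushforward of $H^k\in\CH^k(\JJ)$. Applying the localization sequence to the three strata in turn, we can therefore write any class in $\CH^i(\XX)$ as
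\[
\theta(g_1,c_1,g_2,c_2)+\sum_{k\ge0}\II_k\cdot\theta_k(g_1,g_2)+\Delta_*\theta'(g,c),
\]
where $\theta,\theta_k,\theta'$ are polynomials. Here $\sum_kH^k\theta_k$ is any expression for a certain class in $\CH^{i-2}(\JJ)$. If $i\ge6$, Lemma~\ref{lem:J} allows us to take $\theta_0=0$. Now restrict to $X$ and apply \eqref{eq:Ik}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:FF}]
Since $\GDCH^*(X)$ is a ring and $\CH^1(X)\subset\Dec^*$, Lemma~\ref{lem:GD} gives
\[
R^*(X)\ \subset\ \Dec_\Delta^*+\,I\cdot\Dec^* .
\]

Let $i=8$. The space $\Dec^6$ is spanned by products of bidegrees $(4,2)$, $(3,3)$ and $(2,4)$. By \eqref{eq:A}, these are multiples in $\Dec^*$ of $g_1^4$, $g_1^2g_2^2$ and $g_2^4$ respectively. The product of $I$ with any of these three monomials lies in $\GDCH^6(X)$, hence in $\Dec^6_\Delta$ by Lemma~\ref{lem:GD}. It follows that $R^8(X)\subset\Dec_\Delta^8=\QQ[o_F\times o_F]$.

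Let $i=2$. Then $R^2(X)\subset\Dec^2+\,\QQ I$, and $\Dec^2$ injects into cohomology. By \eqref{eq:BD}, the map $I_*=p_*q^*q_*p^*\colon H^6(F)\to H^2(F)$ is surjective. An element of $\Dec^2$, on the other hand, maps $H^6(F)$ into the span of the divisor classes, which is a proper subspace since $H^{2,0}(F)\ne0$. So $I$ is not cohomologous to an element of $\Dec^2$, and $R^2(X)$ injects into cohomology.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{S:main}

\begin{proof}[Proof of Theorem~\ref{main}]
As $h$ is generically defined, $R^*(Z)$ is spanned by products $\xi\cdot D^{(1)}\cdots D^{(r)}$, with $\xi\in\GDCH^*(Z)$ and with $D^{(1)},\dots,D^{(r)}$ primitive divisors. By Proposition~\ref{prop:Gamma}(i), $\Gamma^*$ sends such a product to the product of $\Gamma^*\xi\in\GDCH^*(X)$ with $r$ divisors on $X$. Hence
\[
\Gamma^*R^i(Z)\ \subset\ R^i(X)\qquad\text{for all }i.
\]
Let $z\in R^i(Z)$ be homologically trivial, with $i=2$ or $i=8$. Then $\Gamma^*z$ is a homologically trivial element of $R^i(X)$, so it vanishes by Proposition~\ref{prop:FF}. By Proposition~\ref{prop:Gamma}(ii), $6z=\Gamma_*\Gamma^*z=0$.

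In particular, $R^8(Z)$ has dimension at most one. It contains the generically defined class $j_*(H^4)$. Since $Y$ is rationally connected, this class equals $3[j(y)]$ for any closed point $y\in Y$. We may thus take $o_Z\coloneqq j(y)$.
\end{proof}

\begin{remark}
Formula \eqref{eq:key} also recovers \cite[Proposition~1]{LV}, which states that the algebra generated by primitive divisors on $Z$ injects into cohomology in all degrees. Let $z$ be a homologically trivial polynomial in primitive divisors $D$, and let $z'\in\Dec^*$ be the same polynomial in the corresponding divisors $D'$. Then $w\cdot\pi_Z^*z=w\cdot\pi_X^*z'$. As $\pi_{X*}w=[X]$, pushing forward to $X$ shows that $z'=\Gamma^*z$ is homologically trivial, hence zero. As $\pi_{Z*}w=6[Z]$, pushing forward to $Z$ then gives $6z=0$.
\end{remark}

\end{document}
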